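# Symmetric conformal domain walls and junctions from twisted Verlinde lines: The Lieb–Schultz–Mattis anomaly as the only obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when conformal field theories with a common current algebra can be joined by a symmetric conformal domain wall. For every compact simple simply connected group $G$, any number $n\ge2$ of Wess–Zumino–Witten models and arbitrary levels, we construct a simple junction that preserves $G$ and the entire anomaly-free part of the center symmetry. The construction also applies to a larger class of diagonal rational theories. For any subgroup of the center symmetry, the least degeneracy of a symmetric junction equals the order of its Lieb–Schultz–Mattis anomaly. In particular, $SU(N)_k$ and $SU(N)_{k'}$ admit a simple $PSU(N)\times\mathbb Z_N$ symmetric wall if and only if $\gcd(k,N)=\gcd(k',N)$. This realizes the anomaly cancellation and anomaly matching walls proposed by Fukusumi, and gives further walls outside both classes. The boundary states, $g$-factors and spin transmission coefficients are explicit.

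## I. Introduction

A renormalization group (RG) flow between two conformal field theories (CFTs) produces a conformal domain wall when the perturbation acts on half of space [2]. Folding turns the wall into a boundary condition of the product theory [3]. The wall inherits the symmetries of the flow, so it is natural to ask which pairs of theories admit a symmetric wall at all.

Fukusumi [1] approached this question through simple current extensions of the product theory, and proposed two classes of walls. For the Wess–Zumino–Witten (WZW) models $SU(N)_k$ and $SU(N)_{k'}$ they are

- anomaly cancellation, $k+k'\equiv0 \pmod N$;
- anomaly matching, $k-k'\equiv0\pmod N$.

The existence of the walls is assumed in [1]. The boundary states conjectured there are superpositions of Cardy states of the product theory, which reflect all currents. Fukusumi and Nakashiba have since stressed that the integer spin condition behind these models differs from anomaly matching [4].

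The relevant anomaly is the Lieb–Schultz–Mattis (LSM) anomaly between $PSU(N)$ and the center [5]. An anomaly forbids a simple symmetric boundary [6]. The converse is false for general symmetries [7,8], so existence requires a construction. The cases known to us are the following.

- A single WZW model, where Cardy states suffice [9].
- Equal levels, where permutation branes are available [10].
- The coset states of Quella and Schomerus [11,12], at fixed points of the center.

Furuta, Kusuki, Onagi and Tang [13] recently showed that for $SU(2)_k\to SU(2)_1$ the symmetry selects one such coset state up to topological dressing. They asked what happens at higher rank. For unequal levels there are also geometric candidates [14], whose boundary states are not known in general. To our knowledge, no simple symmetric wall has been identified even for the matching pair $SU(3)_4$, $SU(3)_1$. We show below that every ordinary coset state fails for this pair.

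In this work we prove the converse for all groups, levels and numbers of layers. We use two earlier ideas. The first is to twist the gluing of a subalgebra, as in [11,15,16]. The second is to generate boundaries by fusing topological lines onto a Cardy state [17], developed in general by Gannon and Rayhaun [18]. For two layers, our starting state is of the type constructed by Quella [16]. The new ingredients are a pattern of overlapping, non-nested subalgebras for many layers, and the decomposition of the resulting state into simple boundaries with known symmetry.

Section II fixes the setting, and Sec. III derives the obstruction. Section IV gives the construction, and Sec. V applies it to massless flows. Two lemmas on affine algebras are proved in the appendices.

### A. Summary of the main results

Let $Z$ be the center of $G$. A junction of $n$ layers is a conformal boundary of their product, and a domain wall is the case $n=2$. The product has the vector symmetry $G$ and the center symmetry $Z^n$. Their mixed anomaly is a homomorphism $\nu:Z^n\to\widehat Z$ to the character group, given in Eq. (1). The *degeneracy* of a boundary is the number of its simple summands.

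**Theorem.** *Consider $n\ge2$ WZW models of $G$ at arbitrary levels, or more generally layers satisfying (H1) and (H2) below.*

*(a) There is a simple $G$-symmetric conformal junction whose stabilizer in $Z^n$ is exactly $\ker\nu$.*

*(b) For every subgroup $A\subset Z^n$, the least degeneracy of a conformal junction preserving $G\times A$ is $|\nu(A)|$.*

The junction is given by Eqs. (8) and (12). The derivation is exact within the standard rules of boundary CFT, which we list as (F1)–(F3).

## II. Boundary and defect conformal field theories: layers, anomaly and twisted lines

### A. Layers and their anomaly

Let $G$ be compact, simple and simply connected, with long roots of squared length 2. We write $Z$ additively and set

$$2Z=\{2z: z\in Z\},\qquad Z[2]=\{z:2z=0\}.$$

Each $z$ equals $e^{2\pi i\xi_z}$ for a unique $\xi_z$ that is zero or a minuscule coweight. At level $K$, the weight $J_z=K\xi_z$ is a simple current. We put $b(z,z')=e^{2\pi i(\xi_z,\xi_{z'})}$.

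Layer $i$ is a diagonal unitary rational CFT whose chiral algebra $\mathcal V_i$ contains currents $j_i$ generating $\hat{\mathfrak g}$ at level $k_i\ge1$. The *coset weight* of a state is its $L_0$ eigenvalue minus the Sugawara contribution. We assume:

- **(H1)** $Z$ acts trivially on $\mathcal V_i$.
- **(H2)** The states of $\mathcal V_i$ with zero coset weight are those generated from the vacuum by the currents.

WZW models satisfy both conditions, as do their products with any diagonal unitary rational CFT.

The product theory has Hilbert space $\bigoplus_\mu H_\mu\otimes\bar H_{\bar\mu}$ and modular matrix $\mathcal S$. An element $a=(a_1,\dots,a_n)\in Z^n$ acts on the left movers. By (H1) it is a scalar on each $H_\mu$. The LSM anomaly is

$$\nu(a)(z)=\prod_{i=1}^n b(a_i,z)^{k_i}.\tag{1}$$

For $SU(N)$, $a\in\ker\nu$ means $\sum_i k_ia_i\equiv0\pmod N$.

### B. Boundaries and lines

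Every conformal boundary state is obtained from the vacuum Cardy state by applying an operator $B$ that acts on each $H_\mu$ and commutes with the Virasoro algebra. We use the same letter for the boundary and this operator. The vacuum Cardy state is then $1$, and the annulus amplitude is

$$\mathcal A_{BB'}=\sum_\mu \mathcal S_{0\mu}\operatorname{Tr}_{H_\mu}\!\big(B^\dagger B'\,\tilde q^{\,L_0-c/24}\big).\tag{2}$$

The $g$-factor is $g_B=g_0d_B$. Here $g_0=\sqrt{\mathcal S_{00}}$, and $d_B>0$ is the eigenvalue of $B$ on the vacuum vector $v_0$.

A boundary preserves a current exactly when $B$ commutes with its modes. The current algebra then acts in the open channel. A conformal boundary is $G$-symmetric when it preserves the total current $\sum_i j_i$ [6,13]. It is invariant under $a$ when $aB=B$.

We use three standard facts.

**(F1) Simple boundaries.** We consider unitary boundaries with discrete spectrum. Each is a finite sum of simple ones. Let $\langle B,B'\rangle$ be the number of weight zero states in the open channel of Eq. (2). For simple boundaries it is $1$ if they coincide and $0$ otherwise. Fusing a left-moving topological line $D$ onto $B$ gives the boundary $DB$ [7,17,20].

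**(F2) Verlinde lines and twisted lines.** Take any set of layers, with diagonal current algebra of level $K$, modular matrix $S$ and integrable modules $L_\kappa$. Let $\Pi_\kappa$ project on the $L_\kappa$-isotypic subspace. Let $\omega$ be the diagram automorphism that implements charge conjugation, and $\Omega_\kappa$ its unitary action on a self-conjugate $L_\kappa$. There are topological lines

$$D_\lambda=\sum_\kappa\frac{S_{\lambda\kappa}}{S_{0\kappa}}\Pi_\kappa,\qquad
T_\sigma=\sum_{\kappa=\bar\kappa}\frac{\psi_{\sigma\kappa}}{S_{0\kappa}}\,\Omega_\kappa\Pi_\kappa .\tag{3}$$

Here $\sigma$ labels the $\omega$-twisted integrable modules, and $\psi$ is their modular matrix, which is square and unitary [19]. The $T_\sigma$ are Verlinde lines of the $\omega$-fixed subalgebra [17,20]. If $\omega$ is trivial, then $\psi=S$ and $T_\sigma=D_\sigma$.

The numbers

$$n_{\lambda\sigma}^{\ \ \sigma'}=\sum_{\kappa=\bar\kappa}\psi_{\sigma\kappa}\frac{S_{\lambda\kappa}}{S_{0\kappa}}\psi^*_{\sigma'\kappa}\tag{4}$$

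are nonnegative integers [19], and Eq. (3) gives

$$D_\lambda T_\sigma=\sum_{\sigma'}n_{\lambda\sigma}^{\ \ \sigma'}T_{\sigma'},\qquad
T_\sigma^\dagger T_\sigma=T_\sigma T_\sigma^\dagger=\sum_\lambda n_{\lambda\sigma}^{\ \ \sigma}D_\lambda.\tag{5}$$

The diagonal current passes through $D_\lambda$ unchanged, and through $T_\sigma$ up to $\omega$. We orient the lines so that $D_{J_z}$ acts as $z$ in each of the chosen layers.

**(F3) The fusion rule** [11,21]. If the chiral algebra of the chosen layers is $\bigoplus_\kappa L_\kappa\otimes W_\kappa$, the open channel between $1$ and $D_\lambda$ is

$$\bigoplus_\kappa (L_\lambda\times L_\kappa)\otimes W_\kappa,\tag{6}$$

where $\times$ is the fusion product.

The matrix $n_{J_z}$ is unitary with nonnegative integer entries, so it is a permutation. Thus $Z$ acts on the labels $\sigma$. The eigenvalues of $n_{J_z}$ are $e^{2\pi i(\kappa,\xi_z)}$ with $\kappa=\bar\kappa$, and these are signs. Hence **$2Z$ fixes every $\sigma$**. This is why twisted lines can absorb center symmetries that ordinary lines cannot.

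## III. Charge of a boundary and the obstruction

The obstruction is known in essence [6,9]. We derive it in a form that also serves the construction.

Let $\pi_z$ be the unitary spectral flow of the total current by $\xi_z$. By (H1), it permutes the modules $H_\mu$. For a $G$-symmetric boundary define

$$U_zB=\pi_z^{-1}B\,\pi_z .$$

The product $\pi_z\pi_{z'}$ differs from $\pi_{z+z'}$ by an element of the loop group of $G$, which commutes with $B$. Thus $U$ is an action of $Z$.

**Lemma 1.** *A simple $G$-symmetric boundary $X$ has a charge $Q_X\in\widehat Z$ such that*

$$U_zX=Q_X(z)X,\qquad Q_{aX}=\nu(a)\,Q_X .\tag{7}$$

*Proof.* For each real $t$, the line of the vector symmetry $e^{2\pi it\xi_z}\in G$ ends topologically on $X$. The resulting twisted boundary state is the spectral flow of $X$ by $t\xi_z$.

At $t=1$ this state is $U_zX$, and the line is trivial in the bulk by (H1). Its endpoint is then an invertible topological point operator on $X$. Since $X$ is simple, this operator is a scalar. So $X$ is an eigenvector of every $U_z$, and the eigenvalues form a character.

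Spectral flow shifts the weights of layer $i$ by $k_i\xi_z$. Hence $\pi_z^{-1}a\pi_z=\nu(a)(z)\,a$, which gives the second relation. ∎

If a boundary preserves $G\times A$, then $A$ permutes its simple summands. By Eq. (7) the summands carry at least $|\nu(A)|$ different charges. This proves the lower bound in part (b) of the Theorem.

The same argument applies to the current of a single layer. If a simple junction is invariant under some $a$ with $b(a_i,\cdot)^{k_i}\ne1$, it cannot preserve $j_i$. A simple symmetric wall between anomalous layers must therefore transmit spin.

## IV. Construction of the symmetric junction

### A. Two facts about affine weights

Call a level *frustrated* if it is odd and $G$ is one of

$$SU(2r),\quad Spin(2r),\quad Sp(r)\ \text{of odd rank } r,\quad E_7 .$$

For these groups $b$ is nondegenerate. A sum of two levels is frustrated exactly when one of them is frustrated and the other is not.

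**Lemma 2.** *At every level, some $\sigma$ has stabilizer exactly $2Z$. At every unfrustrated level, some $\sigma$ is fixed by all of $Z$.*

**Lemma 3.** *Let $L_\mu$ and $L_{\mu'}$ have levels $k,k'\ge1$. Suppose $L_\mu\otimes L_{\mu'}$ contains a highest weight vector of the diagonal algebra with weight $\lambda$ and zero coset weight. Then $\mu$, $\mu'$ and $\lambda$ are the simple currents $J_z$ at levels $k$, $k'$ and $k+k'$, for one $z\in Z$.*

Lemma 2 is proved in Appendix B. Lemma 3 goes back to the vacuum pairs of Kac and Wakimoto [22], and Appendix A gives a short proof.

### B. The brickwork state

Order the layers so that the frustrated ones are $1,\dots,m$, where possibly $m=0$. Form $n+1$ *blocks*, labelled by $v=0,\dots,n$:

$$\{1\},\ \{1,2\},\ \{2,3\},\ \dots,\ \{n-1,n\},\ \{n\}.$$

Layer $i$ lies in blocks $i-1$ and $i$. The even blocks therefore partition the layers, and so do the odd blocks. A superscript $v$ marks the lines (3) of the diagonal algebra of block $v$.

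Only blocks $0$ and $m$ can have frustrated levels. By Lemma 2 we can choose labels $\sigma_v$ such that

- $\sigma_0$ and $\sigma_m$ have stabilizer exactly $2Z$;
- every other $\sigma_v$ is fixed by $Z$.

Define

$$Y=T_{\rm e}T_{\rm o},\qquad T_{\rm e}=\prod_{v\ \rm even}T^v_{\sigma_v},\qquad T_{\rm o}=\prod_{v\ \rm odd}T^v_{\sigma_v}.\tag{8}$$

By (F1), $Y$ is a conformal boundary. Each of $T_{\rm e}$ and $T_{\rm o}$ twists the total current by $\omega$, and $\omega^2=1$. So the total current passes through the pair of lines unchanged. Hence $Y$ and all its summands are $G$-symmetric.

**$Y$ is invariant under $\ker\nu$.** Given $a\in\ker\nu$, set $z_0=0$ and solve $a_i=z_{i-1}+z_i$ recursively. Then

$$a=\prod_v D^v_{J_{z_v}}.$$

Each factor is a scalar on every $H_\mu$, so it can be moved next to $T^v_{\sigma_v}$. It is absorbed there if $z_v$ fixes $\sigma_v$. The only condition to check is $z_m\in2Z$ when $m\ge1$.

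The recursion gives $z_m\equiv a_1+\dots+a_m$ modulo $2Z$. For $y\in Z[2]$ every $b(a_i,y)$ is a sign, so

$$1=\nu(a)(y)=b(a_1+\dots+a_m,\,y).$$

Since $b$ is nondegenerate, the annihilator of $Z[2]$ is $2Z$. Thus $z_m\in2Z$, and $aY=Y$.

The boundary $Y$ need not be simple, and $\ker\nu$ could permute its summands. We exclude this by counting the summands in two ways.

### C. The weight zero states

For untwisted weights $\boldsymbol\lambda=(\lambda_0,\dots,\lambda_n)$, put

$$E_{\boldsymbol\lambda}=\prod_{v\ \rm even}D^v_{\lambda_v},\qquad O_{\boldsymbol\lambda}=\prod_{v\ \rm odd}D^v_{\lambda_v}.$$

**Lemma 4.** *$\langle E_{\boldsymbol\lambda},O_{\boldsymbol\lambda}\rangle=1$ if there is a $z$ with $\lambda_v=J_z$ for all $v$. Otherwise it is $0$.*

*Proof.* First consider one block. A weight zero state in Eq. (6) needs $\kappa=\bar\lambda$ and a state of zero coset weight in $W_\kappa$. For a one-layer block, (H2) forces $\lambda=0$.

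For a two-layer block, the coset weight is a sum of three nonnegative terms: one for each layer, and one for $\hat{\mathfrak g}\oplus\hat{\mathfrak g}/\hat{\mathfrak g}$. By (H2) the state lies in $L_0\otimes L_0$, the product of the two vacuum modules. Lemma 3 then forces $\lambda=0$. In both cases the Verlinde algebra gives

$$\langle D^v_\lambda,D^v_{\lambda'}\rangle=\delta_{\lambda\lambda'}.\tag{9}$$

Annulus amplitudes multiply over disjoint blocks, so $E_{\boldsymbol\lambda}$ and $O_{\boldsymbol\lambda}$ are simple. It remains to decide when they are equal.

Suppose they are. The common operator commutes with the currents of all blocks, namely $j_1$, $j_1+j_2$, $j_2+j_3$, and so on. It therefore commutes with every $j_i$. Each side is a tensor product of operators that are nonzero on the vacuum. So every two-layer factor $D^v_{\lambda_v}$ preserves $j_v$ and $j_{v+1}$ separately.

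Its open channel (6) is then a module of $\hat{\mathfrak g}_{k_v}\oplus\hat{\mathfrak g}_{k_{v+1}}$. The term $\kappa=0$ contains a diagonal highest weight vector of weight $\lambda_v$ and zero coset weight. Lemma 3 gives $\lambda_v=J_{z_v}$ for $1\le v\le n-1$.

Now both sides are products of one-layer lines. By Eq. (9), their labels agree in each layer. Hence all $z_v$ equal one element $z$, and $\lambda_0$ and $\lambda_n$ are also $J_z$.

Conversely, for these labels both operators equal $(z,\dots,z)\in Z^n$. ∎

All lines commute with $L_0$. Cyclicity of the trace in Eq. (2) therefore replaces $Y^\dagger Y$ by $(T_{\rm e}^\dagger T_{\rm e})(T_{\rm o}T_{\rm o}^\dagger)$. With Eq. (5),

$$\mathcal A_{YY}=\sum_{\boldsymbol\lambda}\Big(\prod_v n_{\lambda_v\sigma_v}^{\ \ \ \sigma_v}\Big)\,\mathcal A_{E_{\boldsymbol\lambda}O_{\boldsymbol\lambda}} .$$

By Lemma 4, $\langle Y,Y\rangle$ counts the elements $z$ that fix every $\sigma_v$. These form $2Z$. Writing $Y=\sum_\alpha m_\alpha X_\alpha$ with distinct simple $X_\alpha$ and $m_\alpha\ge1$, we obtain

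$$\sum_\alpha m_\alpha^2=|2Z|.\tag{10}$$

### D. The charges of the summands

Let $Q_\alpha$ be the charge of $X_\alpha$. Lemma 1 gives

$$\langle\pi_zv_0|\,Y\,|\pi_zv_0\rangle=\sum_\alpha m_\alpha d_{X_\alpha}Q_\alpha(z).\tag{11}$$

In layer 1, the vector $\pi_zv_0$ belongs to the module $L_{J_z}$. If $2z\ne0$, this module is not self-conjugate. The leftmost factor $T^0_{\sigma_0}$ of $Y$ has its range in the self-conjugate modules. So Eq. (11) vanishes for $z\notin Z[2]$.

Define a nonzero function on $\widehat Z$ by

$$f(Q)=\sum_{\alpha:\,Q_\alpha=Q}m_\alpha d_{X_\alpha}.$$

Its Fourier transform is Eq. (11), which is supported on $Z[2]$. Hence $f$ is invariant under the annihilator of $Z[2]$ in $\widehat Z$. That group has order $|Z|/|Z[2]|=|2Z|$. So at least $|2Z|$ different charges occur.

Comparison with Eq. (10) shows that there are exactly $|2Z|$ summands, each of multiplicity one. Their charges are distinct and form one coset of the annihilator. Their $g$-factors are equal, because $f$ is constant on this coset. For each charge $Q$ in the coset,

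$$\boxed{\,X_Q=\frac1{|Z|}\sum_{z\in Z}Q(z)^{-1}\,\pi_z^{-1}Y\pi_z,\qquad
g_{X_Q}=\frac{g_0}{|2Z|}\prod_{v=0}^n\frac{\psi^{(v)}_{\sigma_v0}}{S^{(v)}_{00}}\,}\tag{12}$$

**Proof of the Theorem.** Let $a\in\ker\nu$. Since $aY=Y$, the boundary $aX_Q$ is a summand of $Y$. By Eq. (7) it has charge $Q$, so it equals $X_Q$. If $a\notin\ker\nu$, it changes the charge and cannot fix $X_Q$. This proves (a).

The sum of the $A$-orbit of $X_Q$ preserves $G\times A$ and has $|\nu(A)|$ summands. Together with the bound of Sec. III, this proves (b). ∎

## V. Domain walls and their implications for massless flows

### A. Beyond cancellation and matching

Take two layers with $G=SU(N)$ and levels $k,k'$. To specify a common $\mathbb Z_N$, we must say which generator on one side continues to which on the other. After folding, the symmetry is generated by $(1,u)$ for a unit $u$ modulo $N$. The Theorem gives

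$$\text{least degeneracy of a symmetric wall}=\frac{N}{\gcd(N,\,k+uk')}.\tag{13}$$

The congruence $k+uk'\equiv0\pmod N$ has a unit solution exactly when $k$ and $k'$ generate the same subgroup of $\mathbb Z_N$. We obtain the following statement.

*A simple $PSU(N)\times\mathbb Z_N$ symmetric conformal wall exists, for some identification of the centers, if and only if $\gcd(k,N)=\gcd(k',N)$.*

This is the known necessary condition for a symmetric flow [5]. Requiring a simple symmetric wall therefore imposes no further restriction on such flows.

The cancellation and matching classes of [1] are $u=1$ and $u=-1$. Both are realized for all levels allowed there, but they are not exhaustive. For example, $SU(5)_1$ and $SU(5)_2$ are joined by a simple wall with $u=2$.

No simple current extension of the type in [1] exists for this pair. The chiral and nonchiral products of simple currents have spins $\frac25(x^2\pm2y^2)$ modulo 1. These lie in $\frac12\mathbb Z$ only for $x\equiv y\equiv0$, because $\pm2$ are not squares modulo 5.

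The twist in Eq. (8) is essential. Let $\gcd(kk',N)=1$, and take any ordinary coset state $B=D^0_\mu D^2_{\mu'}D^1_\lambda$ of [11]. By Lemma 4, $\langle aB,B\rangle\ne0$ requires an element $z$ such that $z-a_1$ fixes $\mu$ and $z-a_2$ fixes $\mu'$. The center acts freely at these levels, so $a_1=a_2$. For $u\ne1$, no summand of such a state is symmetric. This includes $SU(3)_4$ and $SU(3)_1$, for which $u=-1$.

### B. Spin transmission

For two layers put $K=k+k'$ and $R=k'j_1-kj_2$. The states $R^a_{-1}v_0$ are the ground states of a copy of the adjoint module $L_\theta$ of the diagonal algebra. We normalize $\Omega_\theta$ to act on them as $\omega$.

Consider matrix elements of Eq. (12) between states generated from $v_0$ by the currents. Terms with $2z\neq0$ vanish, as in Sec. IV D. Terms with $2z=0$ are all equal, since the charges of the summands agree on $Z[2]$. So $X_Q$ has the matrix elements of $Y/|2Z|$.

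Hence $X_Q/d_{X_Q}$ acts as $1$ on the total current and as

$$s=\frac{\psi_{\sigma_1\theta}}{\psi_{\sigma_10}}\,\frac{S_{00}}{S_{0\theta}}$$

on $R$, where $\psi$ and $S$ are taken at level $K$. Normalize the currents by $\langle j_i j_i\rangle=k_i$. Using $j_1=(k\,j+R)/K$ and $j_2=(k'j-R)/K$, with $j=j_1+j_2$, the transmitted part of the current two-point function has coefficient

$$k_{\rm tr}=\frac{kk'}{K}\,(1-s).\tag{14}$$

For odd $N$ we have $2Z=Z$, so every choice of $\sigma_1$ gives a symmetric wall. The columns $\theta$ and $0$ of $\psi$ are orthogonal. Thus $s$ takes at least two values as $\sigma_1$ varies. Dressing a wall with Verlinde lines of either layer does not change $s$.

This bears on the question raised in [13]. *For odd $N\geq3$ and $\gcd(k,N)=1$, the symmetry $PSU(N)\times\mathbb Z_N$ does not fix the wall between $SU(N)_k$ and $SU(N)_1$ up to such dressing.*

### C. Examples

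For $SU(3)$ at level $K$, the labels are $\sigma=0,\dots,\lfloor K/2\rfloor$, and [19]

$$\psi_{\sigma0}=\frac{2}{\sqrt{K+3}}\sin\frac{2\pi(\sigma+1)}{K+3},\qquad
S_{00}=\frac{8}{\sqrt3\,(K+3)}\sin^2\frac{\pi}{K+3}\,\sin\frac{2\pi}{K+3}.$$

Equation (12) then gives the $g$-factor at all levels. As a check, take $k=k'=1$ and $\sigma_1=1$. All three ratios $\psi_{\sigma0}/S_{00}$ equal $\sqrt3$, and $g_0=1/\sqrt3$. So $g=1$, the value for a transparent wall.

For $SU(2)$ we have $2Z=0$, so $Y$ itself is simple. With $k$ odd and $k'=1$, we recover the wall of [13]. For three odd levels, take $\sigma_0=\sigma_3=0$ and the middle weights $(k_1+k_2)/2$ and $(k_2+k_3)/2$. The junction preserves $SO(3)$ and the simultaneous center transformation of any two layers. Its $g$-factor is

$$g=\frac{g_0}{\sin\frac{\pi}{k_1+k_2+2}\,\sin\frac{\pi}{k_2+k_3+2}} .$$

At levels $(1,1,1)$ this is $2^{1/4}$, in agreement with the cyclic permutation brane [10].

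## VI. Conclusion

We have shown that the LSM anomaly is the only obstruction to a simple conformal junction preserving $G$ and a subgroup of the center symmetry. The main points are these.

- One simple junction preserves all of $\ker\nu$ at once.
- When the anomaly does not vanish, its order is the exact minimal degeneracy.
- Anomaly cancellation and anomaly matching are the cases $u=\pm1$ of the single condition $k+uk'\equiv0\pmod N$.

The theorem does not assert that a massless flow exists for each allowed pair, or that Eq. (12) is the wall of a given flow. Section V B shows that selecting that wall needs input beyond this symmetry. Theories without a common current algebra are also outside our hypotheses.

## Appendix A: Proof of Lemma 3

Let $K=k+k'$. Let $h^\vee$ be the dual Coxeter number and $\rho$ the Weyl vector, and let hats denote affine weights. The vector has affine weight $\hat\lambda=\hat\Lambda-\beta$, where $\hat\Lambda=\hat\mu+\hat\mu'$ and $\beta$ is a nonnegative combination of simple roots. Its coset weight is

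$$h_\mu+h_{\mu'}-h_{\mu+\mu'}+\frac{(\hat\Lambda+\hat\lambda+2\hat\rho,\ \beta)}{2(K+h^\vee)}.\tag{A1}$$

Both $\hat\Lambda$ and $\hat\lambda$ are dominant. The last term is therefore nonnegative, and it vanishes only for $\beta=0$.

Write $\mu=kx$ and $\mu'=k'x'$, with $x$ and $x'$ in the fundamental alcove. Define

$$F(x)=2(\rho,x)-h^\vee|x|^2=\sum_{\alpha>0}(\alpha,x)\big(1-(\alpha,x)\big).$$

On the alcove $F\ge0$, with equality exactly at the points $\xi_z$. The conformal weight is

$$h_\mu=\frac k2|x|^2+\frac{kF(x)}{2(k+h^\vee)}.$$

For $y=(kx+k'x')/K$ we have

$$k|x|^2+k'|x'|^2-K|y|^2=\frac{kk'}{K}|x-x'|^2,$$

$$KF(y)=kF(x)+k'F(x')+h^\vee\frac{kk'}{K}|x-x'|^2 .$$

Substitution gives

$$h_\mu+h_{\mu'}-h_{\mu+\mu'}=\frac{kk'}{2(K+h^\vee)}\left[|x-x'|^2+\frac{F(x)}{k+h^\vee}+\frac{F(x')}{k'+h^\vee}\right].$$

Thus Eq. (A1) vanishes only if $\beta=0$ and $x=x'=\xi_z$ for some $z$. Then $\lambda=K\xi_z$. ∎

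## Appendix B: Proof of Lemma 2

If $|Z|$ is odd, then $2Z=Z$, and both claims hold for every $\sigma$.

Suppose next that $\omega$ is trivial. Then $2Z=0$, and $\sigma=0$ has trivial stabilizer. The center acts by symmetries of the affine Dynkin diagram. At an unfrustrated level $K$ it fixes the following weight, where $\Lambda_j$ are the fundamental weights.

| Group | Level | Fixed weight |
|---|---|---|
| $Spin(2r+1)$, $r\ge2$ | any | $K\Lambda_r$ |
| $Sp(r)$, $r$ even | any | $K\Lambda_{r/2}$ |
| $Sp(r)$, $r$ odd (including $SU(2)$), and $E_7$ | even | $\frac K2\xi_z$, $z\ne0$ |
| $Spin(2r)$, $r\ge4$ even | even | $\frac K2\Lambda_{r/2}$ |

The remaining groups are $SU(N)$ with $N\ge4$ even, and $Spin(2r)$ with $r\ge5$ odd. Here $Z$ is cyclic and $2Z$ has index two. Let $z$ be a generator.

The self-conjugate weight $\Lambda_{N/2}$, respectively the vector weight $\Lambda_1$, occurs at every level. It gives the eigenvalue $-1$ of $n_{J_z}$. So $n_{J_z}$ moves some $\sigma$, whose stabilizer is then exactly $2Z$.

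The number of fixed labels at level $K$ is

$$t_K=\operatorname{Tr}n_{J_z}=\sum_{\kappa=\bar\kappa}e^{2\pi i(\kappa,\xi_z)}.$$

For $SU(N)$, a self-conjugate weight has free Dynkin labels at nodes $0$ and $N/2$, and $N/2-1$ pairs of equal labels. Only node $N/2$ carries a sign. Therefore

$$\sum_Kt_Kx^K=\frac1{(1-x)(1+x)(1-x^2)^{N/2-1}}=\frac{1}{(1-x^2)^{N/2}}.$$

For $Spin(2r)$, the two spinor labels are equal and carry no net sign. Nodes $0$ and $1$ have comark one. Nodes $2,\dots,r-2$ have comark two. Node $j\le r-2$ carries the sign $(-1)^j$. Therefore

$$\sum_Kt_Kx^K=\frac{1}{(1-x^2)^2\,(1-x^4)^{(r-3)/2}}.$$

In both cases $t_K>0$ for every even $K$. ∎
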